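\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{times}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{{\bf The Hardness of the Orthogonality Dimension:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em orthogonality dimension} of a graph is the least $t$ such that its vertices can be mapped to nonzero vectors of $\R^t$ with the two ends of every edge orthogonal.
Golovnev and Haviv proved that for some constant $c$ and all large $t$, it is $\NP$-hard to tell graphs of orthogonality dimension at most $t$ from those of orthogonality dimension at least $3t/2-c$.
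We give a short proof of this theorem, with $c=4$ and for all $t \geq 9$, using nothing but the $\NP$-hardness of $3$-colorability.
The geometric core of the original proof is replaced by a pigeonhole argument on four subspaces.

By a separate argument, we also determine the generalized orthogonality dimension of Kneser graphs up to an additive term independent of the size of the ground set. This strengthens the general geometric theorem of Golovnev and Haviv and answers a question of theirs.
\end{abstract}

\section{Introduction}

An {\em orthogonal representation} of a graph $G$ in $\R^t$ attaches a nonzero vector $u_v \in \R^t$ to each vertex $v$, in such a way that the vectors of any two adjacent vertices are orthogonal.
The least $t$ for which this is possible is the {\em orthogonality dimension} $\od(G)$.
Replacing colors by standard basis vectors shows that $\od(G) \leq \chi(G)$, and replacing vectors by their sign patterns shows that $\chi(G) \leq 3^{\od(G)}$.

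Orthogonal representations go back to the work of Lov\'asz on the Shannon capacity~\cite{Lovasz79}, and the complexity of minimizing their dimension was brought up by Lov\'asz, Saks, and Schrijver~\cite{LSS89}.
Peeters~\cite{Peeters96} proved that deciding whether $\od(G) \leq 3$ is $\NP$-hard, which gives hardness of approximation for all factors below $4/3$.
Golovnev and Haviv~\cite{GH22} raised the threshold to $3/2$. The purpose of this paper is to give a simple proof of their theorem.

\subsection{Our Contribution}

\subsubsection{Hardness of the Orthogonality Dimension}

We prove~\cite[Theorem~1.1]{GH22} in the following explicit form.

\begin{theorem}\label{thm:hard}
For every integer $t \geq 9$, it is $\NP$-hard to distinguish graphs $G$ with $\od(G) \leq t$ from graphs $G$ with $\od(G) \geq 3t/2-4$.
\end{theorem}

Like the proof in~\cite{GH22}, ours uses the gadget of Peeters~\cite{Peeters96} followed by a graph product. The product is due to Garey and Johnson~\cite{GJ76} and was brought to this setting by Haviv~\cite{Haviv19}. Both steps are easy, and we include their proofs. The difficulty lies in bounding the following quantity.

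\begin{definition}
For $d \geq 2s$, the {\em Kneser graph} $K(d,s)$ is the disjointness graph of the $s$-subsets of $[d]=\{1,\ldots,d\}$.
The {\em generalized orthogonality dimension} $\od_k(G)$ of a graph $G$ is the least $t$ such that the vertices of $G$ can be given $k$-dimensional subspaces of $\R^t$, with adjacent vertices receiving orthogonal subspaces.
\end{definition}

The reduction requires the bound $\od_4(K(d,3)) \geq 3d/2-O(1)$.
In~\cite{GH22} this is derived from a theorem on all Kneser graphs, whose proof classifies the vertices by the way their subspaces intersect others. In one case, a subspace in general position is constructed, and a new representation of a smaller Kneser graph is built by projections. In the other, an asymptotic count produces many orthogonal vectors.

None of these steps is needed. Consider the four triples
\[\{1,2,3\},\quad \{2,3,4\},\quad \{3,4,5\},\quad \{4,5,6\}.\]
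The subspaces of the first and the last are orthogonal, so four new dimensions are gained in three moves, and some move gains at least two. Hence there are four elements whose triples span at least six dimensions. We delete these elements and repeat. The factor $3/2$ is the ratio $6/4$.

This argument has two familiar ingredients. The pigeonhole step is a form of the standard bound for odd cycles, here of length $7$ (see~\cite{Stahl76} for multicolorings and~\cite[Section~6]{WE18} for subspaces). Splitting the ground set of a Kneser graph is used for multicolorings by van den Heuvel and Xu~\cite{HX24}. The point is to split off sets of size four, chosen according to the representation, although they induce no edge of $K(d,3)$ at all.

Theorem~\ref{thm:hard} also follows from later and much stronger results, which rest on deep theorems on approximate coloring.
Chawin and Haviv~\cite{CH23} obtained the gap $t$ versus $2^{(1-o(1))t/2}$ from a result of Wrochna and \v{Z}ivn\'y~\cite{WZ20}, which builds on the PCP-based result of Huang~\cite{Huang13}.
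Recent preprints~\cite{FMW26,OpenAI26} show that it is $\NP$-hard to distinguish $3$-colorable graphs from graphs whose chromatic number exceeds any given constant, and the inequalities $\log_3 \chi(G) \leq \od(G) \leq \chi(G)$ transfer this to $\od$.
Thus we claim no new hardness gap. Our contribution is a proof that starts from $3$-colorability and is given in full in Section~\ref{sec:hard}.

\subsubsection{General Kneser Graphs}

The general geometric result~\cite[Theorem~1.7]{GH22} is of interest in its own right. For $k \geq s \geq 3$, write $k=qs+b$ with $0 \leq b<s$. The result then reads
\[\od_k(K(d,s)) \geq \Big(q+\frac{b}{s-1}\Big) \cdot d-O_{k,s}(1).\]
On the other side, a multicoloring of Stahl~\cite{Stahl76} gives
\[\od_k(K(d,s)) \leq \Big\lceil \frac{k}{s} \Big\rceil \cdot (d-2s)+2k.\]
The coefficients of $d$ agree only for $b \in \{0,s-1\}$.
Golovnev and Haviv asked whether the upper bound is always tight up to a term independent of $d$, as it is for multicolorings~\cite{Stahl98}. We show that it is.

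\begin{theorem}\label{thm:general}
For all $k \geq 1$ and $s \geq 2$ there is a constant $c=c(k,s)$ such that every $d \geq 2s$ satisfies
\[\od_k(K(d,s)) \geq \Big\lceil \frac{k}{s} \Big\rceil \cdot d-c.\]
\end{theorem}

Theorem~\ref{thm:general} contains~\cite[Theorem~1.7]{GH22}, and it is not used in the proof of Theorem~\ref{thm:hard}. Its proof borrows from~\cite{GH22} the idea of disposing of an exceptional case through quadratically many orthogonal vectors, but it needs no general position argument and never modifies the representation.
We do not settle the exact value, and in particular the question from~\cite{Haviv19} of whether $\od_4(K(d,3))=2d-4$.

\subsection{Outline}
Section~\ref{sec:hard} contains the entire proof of Theorem~\ref{thm:hard}. Section~\ref{sec:general} is devoted to Theorem~\ref{thm:general}.

\section{Hardness of the Orthogonality Dimension}\label{sec:hard}

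\subsection{Linear Algebra Lemma}\label{sec:lemma}

Suppose that every $s$-subset $A$ of $[d]$ is given a subspace $U_A$ of a Euclidean space, and that $U_A \perp U_B$ whenever $A \cap B=\emptyset$. For $S \subseteq [d]$, put
\[V_S=\sum_{A \subseteq S,\ |A|=s} U_A \qquad \mbox{and} \qquad f(S)=\dim V_S.\]
If $S$ and $T$ are disjoint, then $V_S$ and $V_T$ are orthogonal subspaces of $V_{S \cup T}$, so
\begin{equation}\label{eq:super}
f(S \cup T) \geq f(S)+f(T).
\end{equation}

\begin{lemma}\label{lem:main}
If $s=3$ and $\dim U_A \geq 4$ for all $A$, then $f(S) \geq 3|S|/2-4$ for every $S \subseteq [d]$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $|S| \leq 2$ the bound is negative, and for $3 \leq |S| \leq 5$ it follows from $f(S) \geq 4$.
So let $|S| \geq 6$, and name six of its elements $1,\ldots,6$. Write $U_i=U_{\{i,i+1,i+2\}}$ for $1 \leq i \leq 4$. Since $U_4 \perp U_1$, the dimension grows by at least $4$ along the chain
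\[U_1 \ \subseteq\ U_1+U_2 \ \subseteq\ U_1+U_2+U_3 \ \subseteq\ U_1+U_2+U_3+U_4,\]
and so it grows by at least $2$ in one of the three steps. Thus some $U_{i+1}$ contains two vectors that are linearly independent modulo $U_1+\cdots+U_i$, and in particular modulo $U_i$. The set $T=\{i,i+1,i+2,i+3\}$ therefore satisfies $f(T) \geq \dim(U_i+U_{i+1}) \geq 6$. By~\eqref{eq:super} and induction,
\[f(S) \geq f(T)+f(S \setminus T) \geq 6+\tfrac{3}{2}(|S|-4)-4=\tfrac{3}{2}|S|-4. \qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:reduction}

We reduce from $3$-colorability, which is $\NP$-hard~\cite{Stockmeyer73}. The first step is the gadget of Peeters (see also~\cite[Appendix~A]{BBLPS15}).

\begin{lemma}[\cite{Peeters96}]\label{lem:peeters}
Given a graph $G$, one can construct in polynomial time a graph $G'$ such that $\chi(G') \leq 3$ if $G$ is $3$-colorable, and $\od(G') \geq 4$ otherwise.
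\end{lemma}

\begin{proof}
For each pair $x,y$ of distinct vertices of $G$, add four new vertices $a,b,a',b'$, the triangles $xab$ and $ya'b'$, and the edges $xa'$, $ay$, $bb'$. Let $G'$ be the resulting graph.

A proper $3$-coloring of $G$ extends to each gadget. Indeed, up to the names of the colors, $(x,y)$ is colored $(1,1)$ or $(1,3)$, and we color $(a,b,a',b')$ by $(2,3,3,2)$ or $(2,3,2,1)$, respectively.

Now let $(u_v)$ be an orthogonal representation of $G'$ in $\R^3$, and consider one gadget. The vectors $u_x,u_a,u_b$ form an orthogonal basis and $u_y \perp u_a$, so $u_y=\alpha u_x+\beta u_b$. If $\alpha\beta \neq 0$, then each of the pairs $\{u_y,u_x\}$ and $\{u_y,u_b\}$ spans $u_a^\perp$. This makes both $u_{a'}$ and $u_{b'}$ nonzero multiples of $u_a$, contradicting their orthogonality. Hence $u_y$ is parallel or orthogonal to $u_x$. As this holds for all pairs, the vectors of the vertices of $G$ lie on at most three lines, and these lines define a proper $3$-coloring of $G$.
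\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $G$, take $G'$ from Lemma~\ref{lem:peeters}. Following~\cite{GJ76,Haviv19}, let $H$ consist of one copy $G'_A$ of $G'$ for every $3$-subset $A$ of $[t]$, together with all edges between $G'_A$ and $G'_B$ whenever $A \cap B=\emptyset$. This takes polynomial time.

If $G$ is $3$-colorable, color each copy $G'_A$ properly with the three elements of $A$. This is a proper coloring of $H$, so $\od(H) \leq \chi(H) \leq t$.

Otherwise, take any orthogonal representation of $H$, and let $U_A$ be the span of the vectors of $G'_A$. Then $\dim U_A \geq \od(G') \geq 4$, and $U_A \perp U_B$ for disjoint $A$ and $B$. By Lemma~\ref{lem:main}, the ambient space has dimension at least $f([t]) \geq 3t/2-4$. Hence $\od(H) \geq 3t/2-4$, which exceeds $t$ for $t \geq 9$.
\end{proof}

\section{General Kneser Graphs}\label{sec:general}

Fix $k \geq 1$ and $s \geq 2$, and put
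\[\ell=\lceil k/s \rceil \qquad \mbox{and} \qquad r=\ell s^4.\]
Let $U_A$, $V_S$, and $f$ be as in Section~\ref{sec:lemma}, now with $\dim U_A=k$ for all $A$. We have to show that $f([d]) \geq \ell d-c$.

Call a family of sets {\em linear} if any two of its members share at most one element. We will apply the usual greedy packing bound twice.

\begin{fact}\label{fact:packing}
For $2 \leq m \leq n$, every $n$-set has a linear family of at least $n^2/m^4$ subsets of size $m$.
\end{fact}

\begin{proof}
Let $\calF$ be a maximal linear family of $m$-subsets. Every $m$-subset shares at least two elements with some member of $\calF$, so $|\calF| \binom{m}{2}\binom{n-2}{m-2} \geq \binom{n}{m}$. Hence $|\calF| \geq \frac{2n(n-1)}{m^2(m-1)^2} \geq \frac{n^2}{m^4}$.
\end{proof}

\subsection{Linear Algebra Lemma}

The next lemma finds a single element that accounts for $\ell$ dimensions.

\begin{lemma}\label{lem:local}
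Let $T \subseteq [d]$ satisfy $|T|=r$ and $f(T)<\ell r$. Then there are a set $A \subseteq T$ and an element $x \in A$ such that every $S \subseteq [d]$ with $S \cap T=A$ satisfies
\[f(S) \geq f(S \setminus \{x\})+\ell.\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:packing}, there is a linear family $\calF$ of at least $r^2/s^4=\ell r$ subsets of $T$ of size $s$. For some $A \in \calF$, no nonzero vector of $U_A$ is orthogonal to all the subspaces $U_B$ with $B \in \calF \setminus \{A\}$. Otherwise, choosing one such vector for every $A \in \calF$ would give at least $\ell r$ pairwise orthogonal nonzero vectors in $V_T$.

For $x \in A$, let $P_x$ be the orthogonal projection onto $V_{(T \setminus A) \cup \{x\}}$. Every $B \in \calF \setminus \{A\}$ is contained in one of the sets $(T \setminus A) \cup \{x\}$, so the map $u \mapsto (P_xu)_{x \in A}$ is injective on $U_A$. Thus $\sum_{x \in A} \dim P_x(U_A) \geq k$, and we may fix $x \in A$ with $\dim P_x(U_A) \geq \ell$.

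If $S \cap T=A$, then $S \setminus \{x\}$ is disjoint from $(T \setminus A) \cup \{x\}$. Hence the restriction of $P_x$ to $V_S$ has $V_{S \setminus \{x\}}$ in its kernel and $P_x(U_A)$ in its image. The rank--nullity theorem gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We insert the elements one at a time into two random sets. In a suitable order, Lemma~\ref{lem:local} applies to all but a bounded expected number of the insertions.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As long as the ground set contains a nonempty set $T$ with $f(T) \geq \ell|T|$, delete $T$ from it. Let $X$ be the set that remains, and put $n=|X|$. By~\eqref{eq:super}, it suffices to prove that $f(X) \geq \ell n-c$. Lemma~\ref{lem:local} applies to every $r$-subset $T$ of $X$. Fix a set $A(T)$ and an element $x(T)$ that it provides.

Starting from $X_n=X$, choose for $j=n,\ldots,1$ an element $x_j \in X_j$ as follows, and put $X_{j-1}=X_j \setminus \{x_j\}$. For $j<r$ the choice is arbitrary. For $j \geq r$, take a linear family of at least $j^2/r^4$ subsets of $X_j$ of size $r$. By the pigeonhole principle, it has a subfamily $\calT_j$ of size at least $j/r^4$ on which $x(T)$ is constant, and we let $x_j$ be this common value. By linearity, the sets $T \setminus \{x_j\}$ for $T \in \calT_j$ are pairwise disjoint.

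Now put each element of $X$ in one of two sets $Y$ and $Z$, uniformly and independently, and define
\[g(j)=f(Y \cap X_j)+f(Z \cap X_j).\]
Then $g(0)=0$, and $g(n) \leq f(X)$ by~\eqref{eq:super}. Let $S_j$ be whichever of $Y \cap X_j$ and $Z \cap X_j$ contains $x_j$, so that
\[g(j)-g(j-1)=f(S_j)-f(S_j \setminus \{x_j\}) \geq 0.\]
For $j \geq r$, this difference is at least $\ell$ if $S_j \cap T=A(T)$ for some $T \in \calT_j$. Given the side of $x_j$, these $|\calT_j|$ events are independent, and each has probability $p=2^{1-r}$. So all of them fail with probability at most $e^{-pj/r^4}$. Using $\sum_{j \geq 1} e^{-\gamma j} \leq 1/\gamma$ for $\gamma>0$, we get
\[f(X) \geq \mathbb{E}[g(n)] \geq \ell \sum_{r \leq j \leq n} \big(1-e^{-pj/r^4}\big) \geq \ell \cdot \big(n-r-r^4/p\big).\]
The theorem follows with $c=\ell \cdot (r+2^{r-1}r^4)$.
\end{proof}

In the reduction of Section~\ref{sec:reduction}, we may pass to $4$-dimensional subspaces of the spaces $U_A$ and apply Theorem~\ref{thm:general} with $k=4$ and $s=3$ in place of Lemma~\ref{lem:main}. This yields the factor $2$, which is the limit of this reduction~\cite{Haviv19}.

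\begin{corollary}
For some constant $c$ and every integer $t>c$, it is $\NP$-hard to distinguish graphs $G$ with $\od(G) \leq t$ from graphs $G$ with $\od(G) \geq 2t-c$.
\end{corollary}

\end{document}
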